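\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Alg}{\mathrm{ColaxAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bT}{\overline{T}{}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
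\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Unrelativising relative 2-monads via free colax algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the colax algebras of a relative 2-monad on categories, over an arbitrary root, are the colax algebras of a pseudomonad. There is only ever one candidate for the underlying functor, and we compute it. Over discrete roots it is the left oplax Kan extension of Tarantino and Wrigley, whose closure hypotheses turn out to be essentially necessary. Over other roots their theorem fails as stated: the correct pseudomonad can differ from the Kan extension, and for prime categories there is none.
\end{abstract}

\maketitle

\section*{Introduction}

An algebraic structure can be presented by its operations, or by a monad which collects them. In one dimension the passage from the first to the second is harmless, because a composite of operations is again an operation. For colax algebras it is not. A composite of operations is there merely the target of comparison maps, and a monad can only record these if one of them is universal. In this paper we turn this observation into a necessary and sufficient condition.

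The question comes from categorical logic. Makkai \cite{Mak87} introduced \emph{ultracategories} in order to recover a theory from its models and their ultraproducts, and Lurie \cite{Lur18} gave a simpler axiomatisation. Hamad \cite{Ham25} proved that Lurie's ultracategories are the normal colax algebras for the \emph{ultracompletion} pseudomonad, which was studied independently by Garner and Rosolini \cite{Ros24}. Tarantino and Wrigley \cite{TW25} observed that a slight weakening of Lurie's axioms describes the colax algebras for the ultrafilter monad, regarded as a \emph{relative} 2-monad over $\Set\hookrightarrow\CAT$. They call these \emph{weak ultracategories}.

Building on the one-dimensional theory of \cite{ACU15}, they then consider a relative 2-monad $T$ over a root $J\colon\B\to\CAT$ such that:
\begin{enumerate}
\item[(H1)] $\B$ has a terminal object, preserved by $J$;
\item[(H2)] $\B$ has oplax colimits of each shape $(Jb)\op$, preserved by $J$;
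\item[(H3)] $J$ is 2-fully faithful.
\end{enumerate}
Their main theorem \cite[Theorems 4.13 and 5.4]{TW25} asserts that the \emph{left oplax Kan extension} $\tT$ of $T$ along $J$ is a pseudomonad with the same colax algebras as $T$, by an isomorphism which fixes underlying categories, functors and natural transformations. They apply it to weak ultracategories and to an ordered variant, \emph{prime categories}. Pseudomonads induced by monads on $\Set$ have since been studied in \cite{AT26}. The general theory of algebras for relative pseudomonads in \cite{ASS25} treats pseudoalgebras only. We know of no earlier necessary condition, and of no weakening of (H1)--(H3).

\subsection*{Our contribution}
We drop all three hypotheses, and we allow an arbitrary pseudomonad in place of $\tT$. Let $MC$ be the free colax $T$-algebra on a category $C$. Its objects are terms with variables in $C$, and we write $\bT C$ for the full subcategory of terms of depth one. A \emph{contraction} of a term is an arrow into it from a term of depth one which is universal, and remains so under substitution (Definition \ref{def:contraction}). The hom-sets involved are given by explicit coends (Proposition \ref{prop:hom}).

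\begin{theorem*}[\ref{thm:pseudomonad}, \ref{thm:algebras} and \ref{thm:necessity}]
For a relative 2-monad $T$ over any root $J\colon\B\to\CAT$, the following are equivalent:
\begin{enumerate}
\item some pseudomonad $S$ on $\CAT$ has the same colax algebras as $T$, in the sense of Definition \ref{def:unrel};
\item $\bT$ carries a pseudomonad structure whose 2-categories of colax algebras, with colax, lax, pseudo or strict morphisms, are isomorphic over $\CAT$ to those of $T$;
\item all variables, and all terms of depth two, have contractions.
\end{enumerate}
Moreover, every $S$ as in \textup{(1)} is pseudonaturally equivalent to $\bT$.
\end{theorem*}

The criterion is effective enough to settle the following cases.
\begin{enumerate}
\item[(a)] If each $Jb$ is a set, the conditions hold if and only if the sets $Jb$ with $Tb\neq\emptyset$ include a singleton and are closed under dependent sums (Theorem \ref{thm:discrete}). This proves the theorem of \cite{TW25} for locally discrete $\B$, together with a converse and a uniqueness statement. In particular, its application to weak ultracategories stands.
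\item[(b)] For the terminal relative 2-monad over $\Cat\hookrightarrow\CAT$, the conditions hold and $\bT$ is the free completion under small limits. No pseudomonad structure on $\tT$ has the right algebras (Proposition \ref{prop:limits}).
\item[(c)] Prime categories are not the colax algebras of any pseudomonad on $\CAT$ (Corollary \ref{cor:prime}).
\end{enumerate}
The roots in (b) and (c) satisfy (H1)--(H3), so the theorem of \cite{TW25} is false in its stated generality. Remark \ref{rem:gap} locates the gap in its proof.

Several of our tools are borrowed. The existence of free algebras is standard, cf.\ \cite{KP93}. Our algebras of presheaves adapt Day convolution \cite{Day70}, which is extended to other algebraic structures in \cite{RW25}. The pseudomonad structure on $\bT$ is obtained as in Day's reflection theorem \cite{Day72}. Section \ref{sec:algebras} is modelled on the description of (colax) monoidal categories as (weakly) representable multicategories \cite{Her00,BL18}.

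\subsection*{Overview}
\begin{enumerate}
\item Section \ref{sec:prelim} fixes the two notions of colax algebra that we compare.
\item Section \ref{sec:free} constructs $MC$ and computes the arrows out of a term of depth one.
\item In Section \ref{sec:unrel} we use contractions to make $\bT$ a pseudomonad.
\item In Section \ref{sec:algebras} we identify its colax algebras.
\item Section \ref{sec:necessity} proves the converse, together with uniqueness.
\item Section \ref{sec:applications} contains the three applications.
\end{enumerate}

\section{Relative monads and their algebras}\label{sec:prelim}

\subsection{Conventions}
We fix two universes, the first an element of the second, and call their elements \emph{small} and \emph{large} respectively. We write $\Set$ and $\Cat$ for small sets and categories, and $\SET$ and $\CAT$ for large ones. The 2-category $\B$ is large, as are $\Set$, $\Pos$ and $\Cat$. Whiskering is denoted by juxtaposition.

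\subsection{Relative 2-monads}
Throughout, $J\colon\B\to\CAT$ is a 2-functor and $T$ is a \emph{$J$-relative 2-monad}. Thus we have categories $Tb$, functors $\eta\colon Jb\to Tb$, and functors $(-)^*\colon[Jc,Tb]\to[Tc,Tb]$, such that
\[ \eta^*=\id,\qquad k^*\eta=k,\qquad (k^*l)^*=k^*l^*. \]
The last two equations hold for natural transformations as well as for functors.

\begin{definition}[{\cite[Definition 1.4]{TW25}}]
A \emph{colax $T$-algebra}, or simply an \emph{algebra}, is a category $A$ with functors $(-)^A\colon[Jb,A]\to[Tb,A]$ and 2-cells $\Gamma_h\colon h^A\eta\To h$ and $\Delta_{h,k}\colon h^Ak^*\To(h^Ak)^A$, natural in $h\colon Jb\to A$ and $k\colon Jc\to Tb$, such that
\begin{gather*}
\text{(a)}\ \ (\Gamma_h)^A\circ\Delta_{h,\eta}=\id,\qquad
\text{(b)}\ \ \Gamma_{h^Ak}\circ\Delta_{h,k}\eta=\id,\\
\text{(c)}\ \ \Delta_{h^Ak,l}\circ\Delta_{h,k}l^*=(\Delta_{h,k}l)^A\circ\Delta_{h,k^*l}.
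\end{gather*}
A \emph{colax morphism} is a functor $U\colon A\to A'$ with 2-cells $\upsilon_h\colon Uh^A\To(Uh)^{A'}$, natural in $h$, such that
\[ \Gamma'_{Uh}\circ\upsilon_h\eta=U\Gamma_h,\qquad
\Delta'_{Uh,k}\circ\upsilon_hk^*=(\upsilon_hk)^{A'}\circ\upsilon_{h^Ak}\circ U\Delta_{h,k}. \]
For a \emph{lax morphism}, $\upsilon_h$ is reversed and the axioms become
\[ U\Gamma_h\circ\upsilon_h\eta=\Gamma'_{Uh},\qquad
U\Delta_{h,k}\circ\upsilon_hk^*=\upsilon_{h^Ak}\circ(\upsilon_hk)^{A'}\circ\Delta'_{Uh,k}. \]
A morphism is \emph{pseudo} if each $\upsilon_h$ is invertible, and \emph{strict} if each is an identity. A \emph{transformation} of colax morphisms is a 2-cell $\alpha\colon U\To U'$ with $\upsilon'_h\circ\alpha h^A=(\alpha h)^{A'}\circ\upsilon_h$, and dually for lax morphisms. We obtain 2-categories $\Alg^J_\star(T)$ for $\star\in\{co,lax,ps,str\}$.
\end{definition}

\begin{example}\label{ex:limit}
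A category with limits of all shapes $Jb$ is an algebra with $h^A(\nu)=\lim h$, where $\Gamma$ is the limiting cone and $\Delta$ is the diagonal. We call this the \emph{limit structure}.
\end{example}

We will also use algebras, such as $\SET$, which have large hom-sets but too many objects. Any large set of objects in such an algebra generates a large full subalgebra, to which we tacitly pass when mapping into it.

\subsection{Algebras for a pseudomonad}
Let $(S,u,\mu)$ be a pseudomonad on $\CAT$ \cite{Lac00}, with invertible modifications
\[ \mathfrak p\colon\mu\circ uS\Rrightarrow\id,\qquad
\mathfrak q\colon\mu\circ Su\Rrightarrow\id,\qquad
\mathfrak x\colon\mu\circ S\mu\Rrightarrow\mu\circ\mu S. \]
We omit pseudofunctoriality and pseudonaturality constraints from the notation. A \emph{colax $S$-algebra} is a functor $\Phi\colon SA\to A$ with 2-cells $\ii\colon\Phi u\To\id$ and $\mm\colon\Phi\mu\To\Phi S\Phi$ such that
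\begin{gather}
\ii\Phi\circ\mm u_{SA}=\Phi\mathfrak p,\qquad \Phi S\ii\circ\mm Su=\Phi\mathfrak q,\label{eq:unit}\\
\mm S^2\Phi\circ\mm\mu_{SA}\circ\Phi\mathfrak x=\Phi S\mm\circ\mm S\mu.\label{eq:assoc}
\end{gather}
A \emph{colax morphism} is a functor $U$ with a 2-cell $\uu\colon U\Phi\To\Phi'SU$ such that
\begin{equation}\label{eq:morphism}
\ii'U\circ\uu u=U\ii,\qquad \mm'S^2U\circ\uu\mu=\Phi'S\uu\circ\uu S\Phi\circ U\mm.
\end{equation}
A \emph{transformation} is a 2-cell $\alpha\colon U\To U'$ with $\uu'\circ\alpha\Phi=\Phi'S\alpha\circ\uu$. The other kinds of morphism are defined as before, giving 2-categories $\Alg_\star(S)$. We consider strict morphisms only when $S$ is a 2-functor. See \cite{Ste25} for background.

\begin{definition}\label{def:unrel}
A pseudomonad $S$ \emph{unrelativises} $T$ if there is an isomorphism $\Alg_{co}(S)\cong\Alg^J_{co}(T)$ which commutes with the forgetful 2-functors to $\CAT$, and under which pseudomorphisms correspond to pseudomorphisms.
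\end{definition}

The isomorphism asserted in \cite[\S 5]{TW25} is of this kind.

\section{Free colax algebras}\label{sec:free}

\subsection{Terms}

\begin{proposition}\label{prop:free}
For each category $C$ there are an algebra $MC$, whose operator we denote by $(-)^M$, and a functor $j\colon C\to MC$, such that every functor $g\colon C\to A$ into an algebra extends uniquely to a strict morphism $g^\dagger\colon MC\to A$. Moreover:
\begin{enumerate}
\item a subcategory of $MC$ which contains the image of $j$ and is closed under the algebra structure is all of $MC$;
\item for a colax morphism $F\colon MC\to A$, each 2-cell $Fj\To g$ extends uniquely to a transformation $F\To g^\dagger$, while for a lax morphism $F$ each 2-cell $g\To Fj$ extends uniquely to a transformation $g^\dagger\To F$;
\item $j$ is fully faithful and injective on objects, and every object of $MC$ is either a \emph{variable} $ja$ or a \emph{compound} term $H^M(\nu)$, but not both;
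\item a transformation between pseudomorphisms out of $MC$ is invertible as soon as it is invertible at the variables.
\end{enumerate}
\end{proposition}

\begin{proof}
The category of algebras and strict morphisms has all large limits, computed in $\CAT$. The subalgebra generated by the image of $g$ is reached in $\lambda$ steps, where $\lambda$ is a regular cardinal exceeding the number of arrows of every $Jb$. Its size is therefore bounded in terms of $C$, $J$ and $T$. The general adjoint functor theorem now provides $MC$. In (1), the inclusion of the subalgebra has a section by freeness.

For (2), the comma category $F\downarrow A$ is an algebra with strict projections, in which the extension of $(h,h',\alpha\colon Fh\To h')$ is $(h^M,h'^A,\alpha^A\circ\upsilon_h)$. Indeed, the two axioms for $\upsilon$ ensure that the pairs $(\Gamma_h,\Gamma_{h'})$ and $(\Delta_{h,k},\Delta_{h',k})$ are arrows of $F\downarrow A$. Strict morphisms $MC\to F\downarrow A$ over $(\id,g^\dagger)$ are exactly the transformations $F\To g^\dagger$, so freeness applies. For lax $F$, use $A\downarrow F$.

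For (3), adjoin an initial object $\bot$ to $C$, and make the result an algebra by letting every extension be constant at $\bot$. The strict extension of the inclusion of $C$ sends $ja$ to $a$ and compound terms to $\bot$. Hence $j$ is faithful and injective on objects, and no variable is compound. Now consider the variables and the compound terms, together with the arrows $jf$ and all arrows between these objects whose domain is compound. They form a subcategory closed under the structure, so (1) applies.

For (4), the objects at which the transformation is invertible span a full subalgebra.
\end{proof}

Thus $M$ is a 2-monad, with $MF=(jF)^\dagger$. For an algebra $A$ we write $\ev=\id_A^\dagger\colon MA\to A$.

\begin{definition}
The category $\bT C$ has as objects the triples $t=(b,h\colon Jb\to C,\nu\in Tb)$. Putting $\kappa t=(jh)^M(\nu)$, an arrow $t\to t'$ is an arrow $\kappa t\to\kappa t'$ of $MC$.
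\end{definition}

With $\bT F(b,h,\nu)=(b,Fh,\nu)$, we obtain a 2-functor $\bT$ and a 2-natural transformation $\kappa\colon\bT\To M$ with fully faithful components. The triple $(b,h,\nu)$ is functorial in $h$ and $\nu$, and we write $(b,\alpha,\nu)$ for the arrow induced by $\alpha\colon h\To h'$. The \emph{terms of depth $n$} are the values of the 2-natural functors $\kappa_n\colon\bT^nC\to MC$ defined by $\kappa_0=j$ and $\kappa_{n+1}=\kappa_n^\dagger\kappa$. Thus $\kappa_1=\kappa$, and
\[ \kappa_{n+1}(c,H,\nu)=(\kappa_nH)^M(\nu),\qquad \kappa_q^\dagger\kappa_n=\kappa_{n+q}. \]

\subsection{Convolution}
Let $\widehat{Tb}=[(Tb)\op,\SET]$. For $H\colon Jc\to\widehat{Tb}$ and $\nu'\in Tc$, define a presheaf $H^\sharp(\nu')$ by
\[ H^\sharp(\nu')(\nu)=\int^{k\in[Jc,Tb]}\Big(\int_{y\in Jc}H(y)(ky)\Big)\times Tb(\nu,k^*\nu'). \]
Its elements are classes $[k,\theta,\phi]$, where $\theta_y\in H(y)(ky)$ is a natural family and $\phi\colon\nu\to k^*\nu'$. For $y\in Jc$ and $l\colon Jd\to Tc$, put
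\[ (\Gamma_H)_y[k,\theta,\phi]=\theta_y\cdot\phi,\qquad
\Delta_{H,l}[k,\theta,\phi]=\big[k^*l,\ ([k,\theta,\id_{k^*lz}])_{z\in Jd},\ \phi\big], \]
where the dot is the action of a presheaf. These maps are well defined and natural, since the relative monad equations hold for 2-cells. Axioms (a) and (b) follow by substitution. The two sides of axiom (c), for $H$, $l$ and $l'$, both send $[k,\theta,\phi]$ to
\[ \big[k^*l^*l',\ \big([k^*l,([k,\theta,\id])_z,\id]\big)_{z'},\ \phi\big]. \]
Hence $\widehat{Tb}$ is an algebra.

Now fix $h\colon Jb\to C$. Write $F_h=(jh)^M\colon Tb\to MC$, so that $F_h\nu=\kappa(b,h,\nu)$. Define $g_h\colon C\to\widehat{Tb}$ by
\[ g_h(a)(\nu)=\int^{x\in Jb}Tb(\nu,\eta x)\times C(hx,a), \]
with elements $[x,\phi,p]$, and let $N_h=g_h^\dagger\colon MC\to\widehat{Tb}$. Since $N_hF_h=(g_hh)^\sharp$, there is an element
\[ e_\nu=\big[\eta,([x,\id,\id])_x,\id_\nu\big]\in N_h(F_h\nu)(\nu). \]

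\begin{proposition}\label{prop:hom}
The map $\psi\colon MC(F_h\nu,m)\to N_h(m)(\nu)$ given by $\psi(f)=N_h(f)(e_\nu)$ is a bijection, natural in $\nu$ and $m$. Its inverse $\chi$ is given recursively by
\begin{align}
\chi[x,\phi,p]&=jp\circ(\Gamma_{jh})_x\circ F_h\phi &&\text{for } m=ja,\label{eq:chi0}\\
\chi[k,\theta,\phi]&=(\chi\theta)^M_{\nu'}\circ(\Delta_{jh,k})_{\nu'}\circ F_h\phi &&\text{for } m=H^M(\nu').\label{eq:chi1}
\end{align}
\end{proposition}

\begin{proof}
Let $N'(m)=MC(F_h-,m)$. An element of $(N'H)^\sharp(\nu')(\nu)$ is a class $[k,\theta,\phi]$ with $\theta\colon F_hk\To H$. Sending it to $\theta^M_{\nu'}\circ(\Delta_{jh,k})_{\nu'}\circ F_h\phi$ makes $N'$ a lax morphism. Indeed, by naturality of $\Gamma$ and $\Delta$ with respect to $\theta$, the two axioms reduce to (b) and (c) in $MC$. Formula \eqref{eq:chi0} defines a 2-cell $g_h\To N'j$. By Proposition \ref{prop:free}(2) it extends to a transformation $\chi\colon N_h\To N'$, and \eqref{eq:chi1} is the condition of being a transformation.

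We have $\chi(e_\nu)=\id$ by axiom (a), so $\chi\psi=\id$ by naturality of $\chi$. We prove $\psi\chi=\id$ by induction on $m$, using Proposition \ref{prop:free}(1). Under $N_h$, the three factors of \eqref{eq:chi0} act by
\[ e_\nu\mapsto e_{\eta x}\cdot\phi\mapsto[x,\phi,\id]\mapsto[x,\phi,p], \]
and those of \eqref{eq:chi1} act by
\[ e_\nu\mapsto e_{k^*\nu'}\cdot\phi\mapsto[k,(e_{ky})_y,\phi]\mapsto[k,(\psi\chi\theta_y)_y,\phi]. \]
The last class is $[k,\theta,\phi]$ by the inductive hypothesis.
\end{proof}

In particular, the set of arrows $(b,h,\nu)\to(c,h',\nu')$ in $\bT C$ is
\[ \int^{k\in[Jc,Tb]}\Big(\int_{y\in Jc}\int^{x\in Jb}Tb(ky,\eta x)\times C(hx,h'y)\Big)\times Tb(\nu,k^*\nu'). \]

\begin{remark}\label{rem:comparison}
The category $\tT C$ of \cite[Definition 3.7]{TW25} has the same objects as $\bT C$. Its arrows $(b,h,\nu)\to(c,h',\nu')$ are triples $(f\colon c\to b,\ \alpha\colon h\circ Jf\To h',\ \phi\colon\nu\to Tf(\nu'))$, identified along 2-cells of $\B$. By \cite[Example 3.2 and Proposition 3.10]{TW25}, applied to the algebra $MC$, there is an identity-on-objects functor $\tT C\to\bT C$ sending such a triple to the class with $k=\eta\circ Jf$ and $\theta_y=[Jf(y),\id,\alpha_y]$. In $\bT C$, however, the point $x$ is chosen separately for each $y$, and the choices need only be compatible up to zigzags. Note also that $\bT$ does not depend on the 1-cells or 2-cells of $\B$.
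\end{remark}

\section{Unrelativising relative 2-monads}\label{sec:unrel}

\subsection{Contractions}

\begin{definition}\label{def:contraction}
An arrow $f$ of $MC$ is a \emph{weak equivalence} if $MC(\kappa t,f)$ is bijective for every $t\in\bT C$, or equivalently if every $N_h(f)$ is invertible. It is \emph{stable} if $g^\dagger f$ is a weak equivalence for every category $D$ and every $g\colon C\to MD$. A \emph{contraction} of $m\in MC$ is a stable arrow $\kappa t\to m$. We say that $T$ \emph{admits contractions} if, for every $C$, all values of $\kappa_0$ and $\kappa_2$ have contractions.
\end{definition}

\begin{lemma}\label{lem:stable}
Stable arrows are weak equivalences, are closed under composition, and are preserved by every $g^\dagger\colon MC\to MD$. If $\theta\colon H\To H'$ has stable components, then so does $\theta^M$.
\end{lemma}

\begin{proof}
We have $j^\dagger=\id$, $g'^\dagger g^\dagger=(g'^\dagger g)^\dagger$ and $N_hg^\dagger\theta^M=(N_hg^\dagger\theta)^\sharp$.
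\end{proof}

A contraction is in particular a universal arrow from $\kappa$. Hence, if every value of a functor $P\colon X\to MC$ has a contraction, these assemble into a functor $P'\colon X\to\bT C$ and a 2-cell $\eps\colon\kappa P'\To P$, which we call a contraction of $P$. A 2-cell into $P'$ is determined by its composite with $\eps$, and any two contractions of $P$ are uniquely isomorphic over $P$.

\subsection{Pseudomonad structure}
Suppose that $T$ admits contractions, and choose contractions
\[ \eps_0\colon\kappa u_C\To\kappa_0,\qquad \eps_2\colon\kappa\mu_C\To\kappa_2. \]
We also write $\eps_1$ for the identity of $\kappa$.

\begin{theorem}\label{thm:pseudomonad}
If $T$ admits contractions, then $u$ and $\mu$ are the unit and multiplication of a pseudomonad structure on $\bT$.
\end{theorem}

\begin{proof}
Let $F\colon C\to D$ be a functor. By Lemma \ref{lem:stable}, both $\bT F\circ u_C$ and $u_D\circ F$ are contractions of $\kappa_0F$. Likewise, both $\bT F\circ\mu_C$ and $\mu_D\circ\bT^2F$ are contractions of $\kappa_2\bT^2F$. We take the comparison isomorphisms as pseudonaturality constraints. Their axioms hold by uniqueness.

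Let $P\colon\bT^nC\to\bT^{n'}C$ be of the form $\bT^pu_{\bT^qC}$ or $\bT^p\mu_{\bT^qC}$. Define $\eps_P\colon\kappa_{n'}P\To\kappa_n$ by applying $\kappa_q^\dagger$ to $\eps_0$ or $\eps_2$, and then applying $p$ times the rule which takes $\theta$ to the 2-cell with component $(\theta H)^M_\nu$ at $(c,H,\nu)$. For composites of such functors put $\eps_{QP}=\eps_P\circ\eps_QP$. All these 2-cells have stable components, by Lemma \ref{lem:stable}.

Call a 2-cell $\alpha\colon P\To P'$ between parallel composites \emph{canonical} if $\eps_{P'}\circ\kappa_{n'}\alpha=\eps_P$. Canonical 2-cells are closed under vertical composition, inversion, whiskering and application of $\bT$. A canonical 2-cell for $\bT C$ is also canonical for $C$, as we see by applying $\kappa^\dagger$. The pseudonaturality constraints of $u$ and $\mu$ at a composite $P$ are canonical too: apply $\kappa_{n'}^\dagger$ to their defining equations, and use the naturality of $\eps_P^\dagger\colon\kappa_{n'}^\dagger MP\To\kappa_n^\dagger$ at $\eps_0$ and $\eps_2$.

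When $n'=1$, every composite $P$ is a contraction of $\kappa_n$. There is then exactly one canonical 2-cell between two parallel composites, and it is invertible. This defines $\mathfrak p$, $\mathfrak q$ and $\mathfrak x$. It also proves the two coherence axioms, each of which equates two such canonical 2-cells. Finally, the modification axioms at $F$ equate two comparisons between the same pair of contractions of $\kappa_n\bT^nF$, so they hold as well.
\end{proof}

\section{Preservation of algebras}\label{sec:algebras}

In this section we assume that $T$ admits contractions.

\begin{theorem}\label{thm:algebras}
For each $\star\in\{co,lax,ps,str\}$, there is an isomorphism $\Alg^J_\star(T)\cong\Alg_\star(\bT)$ over $\CAT$. Moreover, $\bT$ unrelativises $T$.
\end{theorem}

The proof occupies the rest of the section. We begin by restating the axioms for $\bT$-algebras without reference to $u$ and $\mu$.

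\subsection{Brackets}
Let $\Phi\colon\bT A\to A$, $\ii\colon\Phi u\To\id$ and $\mm\colon\Phi\mu\To\Phi\bT\Phi$ be given, subject to no axioms. Put $\Phi_0=\id_A$ and $\Phi_{n+1}=\Phi\circ\bT\Phi_n$. For $n\le2$ and $\tau\in\bT^nA$, each arrow $\xi\colon\kappa t\to\kappa_n\tau$ factors uniquely as $\eps_n\circ\kappa\bar\xi$. Its \emph{bracket} $\langle\xi\rangle\colon\Phi t\to\Phi_n\tau$, understood to depend on $t$ and $\tau$, is
\[ \ii_\tau\circ\Phi\bar\xi\quad(n=0),\qquad \Phi\bar\xi\quad(n=1),\qquad \mm_\tau\circ\Phi\bar\xi\quad(n=2). \]
It is natural in $t$ and $\tau$.

Let $\xi\colon\kappa t\to\kappa_2\sigma$ with $\sigma=(c,H,\nu)$. There are two ways of continuing $\xi$ to a term $\kappa_{n+1}\tau$. One uses an arrow $\zeta\colon\kappa\sigma\to\kappa_n\tau$ of $M(\bT A)$. The other uses a 2-cell $\theta\colon\kappa H\To\kappa_nH'$, where $\tau=(c,H',\nu)$. Consider the corresponding laws:
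\begin{align}
\langle\kappa^\dagger(\zeta)\circ\xi\rangle&=\langle M\Phi(\zeta)\rangle\circ\langle\xi\rangle,\tag{O$_n$}\\
\langle\theta^M_\nu\circ\xi\rangle&=\Phi(c,\langle\theta\rangle,\nu)\circ\langle\xi\rangle.\tag{I$_n$}
\end{align}

\begin{lemma}\label{lem:brackets}
The triple $(\Phi,\ii,\mm)$ is a colax $\bT$-algebra if and only if the bracket extends to arrows $\kappa t\to\kappa_3\tau$ in such a way that \textup{(O$_n$)} and \textup{(I$_n$)} hold for $n=0,1,2$.
\end{lemma}

\begin{proof}
For $n=1$ both laws are instances of the naturality of $\mm$. For $n=0,2$, factor $\zeta=\eps_n\circ\kappa\bar\zeta$ and $\theta=\eps_nH'\circ\kappa\bar\theta$. By the case $n=1$ we may absorb $\bar\zeta$ and $\bar\theta$ into $\xi$, and so assume that $\zeta=\eps_n$ and $\theta=\eps_nH'$. In (O$_0$), (I$_0$), (O$_2$) and (I$_2$), the object $\sigma$ is then $u_{\bT A}\tau$, $\bT u(\tau)$, $\mu_{\bT A}\tau$ and $\bT\mu(\tau)$ respectively. The right-hand sides are the components at $\tau$ of
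\[ \ii\Phi\circ\mm u_{\bT A},\qquad \Phi\bT\ii\circ\mm\bT u,\qquad
\mm\bT^2\Phi\circ\mm\mu_{\bT A},\qquad \Phi\bT\mm\circ\mm\bT\mu, \]
each precomposed with $\Phi\bar\xi$, where $\bar\xi\colon t\to\mu\sigma$ is arbitrary.

For $n=0$ the left-hand sides are $\Phi(\mathfrak p_\tau\circ\bar\xi)$ and $\Phi(\mathfrak q_\tau\circ\bar\xi)$, by definition of $\mathfrak p$ and $\mathfrak q$. So these two laws amount to \eqref{eq:unit}. For $n=2$, recall that $\mu\circ\mu_{\bT A}$ and $\mu\circ\bT\mu$ are contractions of $\kappa_3$. In either law, therefore, sending $\bar\xi$ to the arrow inside the left-hand bracket is a bijection onto $MA(\kappa t,\kappa_3\tau)$. The two bijections differ by $\mathfrak x_\tau$. Hence each of (O$_2$) and (I$_2$) defines an extension of the bracket, and the two extensions agree exactly when \eqref{eq:assoc} holds.
\end{proof}

\subsection{From $T$-algebras to $\bT$-algebras}
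Given an algebra $A$, put
\[ \Phi=\ev\,\kappa,\qquad \ii=\ev\,\eps_0,\qquad \mm=\ev\,\eps_2. \]
Then $\ev\,\kappa_n=\Phi_n$, and $\langle\xi\rangle=\ev(\xi)$ for $n\le2$. We use the same formula for $n=3$. The law (O$_n$) holds because $\ev\circ\kappa^\dagger=\Phi^\dagger=\ev\circ M\Phi$, and (I$_n$) holds because $\ev$ is strict. By Lemma \ref{lem:brackets}, $(\Phi,\ii,\mm)$ is a colax $\bT$-algebra.

\subsection{From $\bT$-algebras to $T$-algebras}
Given a colax $\bT$-algebra $(\Phi,\ii,\mm)$, put
\[ h^A=\Phi(b,h,-),\qquad \Gamma_h=\langle\Gamma_{jh}\rangle,\qquad \Delta_{h,k}=\langle\Delta_{jh,k}\rangle. \]
Here $(\Delta_{jh,k})_\nu$ is regarded as an arrow $\kappa(b,h,k^*\nu)\to\kappa_2(c,G,\nu)$, with $G=(b,h,k-)\colon Jc\to\bT A$. These data are natural because the bracket is.

Each axiom now follows from the same axiom in $MA$. For (a), use (I$_0$) with $\theta=\Gamma_{jh}$. For (b), use (O$_0$) with $\zeta$ a component of $\Gamma_{jG}$. For (c), use (O$_2$) with $\zeta$ a component of $\Delta_{jG,l}$, and (I$_2$) with $\theta=\Delta_{jh,k}l$:
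\begin{align*}
\Delta_{h^Ak,l}\circ\Delta_{h,k}l^*
&=\langle\Delta_{\kappa G,l}\circ\Delta_{jh,k}l^*\rangle\\
&=\langle(\Delta_{jh,k}l)^M\circ\Delta_{jh,k^*l}\rangle
=(\Delta_{h,k}l)^A\circ\Delta_{h,k^*l}.
\end{align*}

\subsection{The two constructions are inverse}
Starting from a $T$-algebra, we recover it because $\ev$ is strict and $\ev\,j=\id$.

Start instead from a $\bT$-algebra, and let $\ev$ belong to the resulting $T$-algebra. Then $\ev\,\kappa$ and $\Phi$ agree on objects. We claim that $\ev(\xi)=\langle\xi\rangle$ for every $\xi\colon\kappa(b,h,\nu)\to\kappa_n\tau$ with $n\le2$. For $n=0$, the arrow $\xi$ has the form \eqref{eq:chi0}, and the claim follows from the definition of $\Gamma_h$ and the naturality of the bracket. For $n=1,2$ and $\tau=(c,H',\nu')$, formula \eqref{eq:chi1} gives $\xi=\theta^M_{\nu'}\circ\xi'$, where $\xi'=(\Delta_{jh,k})_{\nu'}\circ F_h\phi$ and $\theta\colon F_hk\To\kappa_{n-1}H'$. By induction, the definition of $\Delta_{h,k}$, and (I$_{n-1}$),
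\[ \ev(\xi)=(\ev\,\theta)^A_{\nu'}\circ\ev(\xi')=\Phi(c,\langle\theta\rangle,\nu')\circ\langle\xi'\rangle=\langle\xi\rangle. \]
The case $n=1$ of the claim recovers $\Phi$, and the cases $\xi=\eps_0,\eps_2$ recover $\ii$ and $\mm$.

\subsection{Morphisms and transformations}
Let $U\colon A\to A'$ be a functor between algebras. We match structures on $U$ by the rule $\uu_{(b,h,\nu)}=(\upsilon_h)_\nu$. Put $\uu_0=\id$, $\uu_1=\uu$ and $\uu_2=\Phi'\bT\uu\circ\uu\bT\Phi$, and consider the equations
\begin{equation}\label{eq:allxi}
(\uu_n)_\tau\circ U\ev(\xi)=\ev'(MU(\xi))\circ\uu_t\qquad(\xi\colon\kappa t\to\kappa_n\tau,\ n\le2).
\end{equation}
For $n=1$ they express the naturality of $\uu$, and for $\xi=\eps_0,\eps_2$ they are the axioms \eqref{eq:morphism}. Since $\xi=\eps_n\circ\kappa\bar\xi$, they all hold exactly when $(U,\uu)$ is a colax morphism of $\bT$-algebras.

If they hold, then $\upsilon$ is natural, and taking for $\xi$ the components of $\Gamma_{jh}$ and $\Delta_{jh,k}$ gives the two axioms for $\upsilon$. Conversely, let $(U,\upsilon)$ be a colax morphism of $T$-algebras. By Proposition \ref{prop:free}(2), the identity of $U$ extends to a transformation $U\circ\ev\To U^\dagger=\ev'\circ MU$. Its component at $\kappa_n\tau$ is $(\uu_n)_\tau$, so its naturality gives \eqref{eq:allxi}.

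Lax morphisms are treated dually, using the second half of Proposition \ref{prop:free}(2). The rule preserves composites, identities and invertibility, and the two conditions on a transformation are the same equation at each $(b,h,\nu)$. This proves Theorem \ref{thm:algebras}. \qed

\section{Necessity and uniqueness}\label{sec:necessity}

\begin{theorem}\label{thm:necessity}
If a pseudomonad $S$ unrelativises $T$, then every object of every $MC$ has a contraction, and $S$ is pseudonaturally equivalent to $\bT$.
\end{theorem}

Fix such an $S$, and identify colax $S$-algebras with $T$-algebras. We will embed $SC$ coreflectively in $MC$ and show that its image is that of $\kappa$. The key point is that algebra structures can be added, and that the terms of depth one are those whose values depend additively on the structure.

\subsection{A coreflection}
For a functor $g\colon C\to A$ into an algebra, $g^S=\Phi\circ Sg\colon SC\to A$ is a colax morphism, with structure 2-cell given by $\mm$. It comes with a 2-cell $\ii g\colon g^Su\To g$. We use two facts.
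\begin{enumerate}
\item[(i)] If $U\colon A\to A'$ is a pseudomorphism, then by \eqref{eq:morphism} the 2-cell $\uu$ gives an invertible transformation $Ug^S\cong(Ug)^S$, which identifies $U\ii g$ with $\ii'Ug$.
\item[(ii)] If $A$ is a free pseudoalgebra $SD$, then $g^S$ is a pseudomorphism and $\ii g$ is invertible.
\end{enumerate}
Define $\iota_C=j^S\colon SC\to MC$ and $r_C=u^\dagger\colon MC\to SC$. By (i), the functors $\iota_C$ are pseudonatural in $C$, and $r\iota\cong u^S\cong\id$. By Proposition \ref{prop:free}(2), the 2-cell $\ii j\colon\iota rj=\iota u\To j$ extends to a transformation $\eps\colon\iota r\To\id$.

\begin{lemma}\label{lem:coreflection}
The functor $\iota$ is fully faithful and left adjoint to $r$, with counit $\eps$. For every $g\colon C\to MD$, the 2-cell $r_Dg^\dagger\eps$ is invertible.
\end{lemma}

\begin{proof}
Put $f=r_Dg$, so that $r_Dg^\dagger=f^\dagger$. By (i) and (ii), $f^\dagger\iota\cong f^S$ is a pseudomorphism and $f^\dagger\eps j$ is invertible. So $f^\dagger\eps$ is invertible by Proposition \ref{prop:free}(4). Taking $g=j$ shows that $r\eps$ is invertible.

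Next, regard $\eps$ as a transformation between morphisms of $S$-algebras. Its component at $\iota s=\Phi(Sj(s))$ is the structure 2-cell of $\iota r$ at $Sj(s)$, followed by $\Phi S(\eps j)_s$. Now $r$ is a pseudomorphism with $rj=u$, the structure 2-cell of $\iota$ is given by $\mm$, and $\eps j=\ii j$. Up to invertible constraints, $\eps_{\iota s}$ is therefore the component of $\Phi S\ii\circ\mm Su$ at $Sj(s)$. This is invertible by \eqref{eq:unit}.

Thus $r\iota\cong\id$, and $r\eps$ and $\eps\iota$ are invertible. Since $\eps\iota$ is invertible, $r$ is faithful on the full image of $\iota$, and it follows that $\iota$ is fully faithful. An arrow $v\colon\iota s\to m$ factors through $\eps_m$ by way of $\iota r(v)\circ\eps_{\iota s}^{-1}$. The factorisation is unique because $r\eps_m$ is invertible.
\end{proof}

\subsection{Detecting depth}

\begin{lemma}\label{lem:sums}
Let $X$ have binary coproducts, and consider the category of colax $S$-algebra structures on $X$ and colax morphisms carried by $\id_X$. It has binary coproducts, computed pointwise on the functors $\Phi$. The same holds for $T$-algebra structures and the functors $(-)^X$.
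\end{lemma}

\begin{proof}
Given structures $\Phi^0$ and $\Phi^1$, put $\Phi=\Phi^0+\Phi^1$. The equations \eqref{eq:morphism} for the two coprojections prescribe $\ii$ and $\mm$ on each summand, and we take them as a definition. Each algebra axiom is an equation between arrows out of a coproduct. On the summand $\Phi^e$ it is the same axiom for $\Phi^e$, followed by coprojections. Likewise, the axioms for the copairing of two morphisms hold on each summand. The argument for $T$ is the same, with $\Gamma$ and $\Delta$ in place of $\ii$ and $\mm$.
\end{proof}

Let $X$ be a large full subcategory of $\SET$ containing a singleton and closed under binary coproducts and limits of all shapes $Jb$. Let $X_1$ be its limit structure (Example \ref{ex:limit}), and let $X_2$ be the coproduct of this structure with itself. Thus $h^{X_2}(\nu)=\lim h+\lim h$. Let $w_i\colon MC\to X_i$ be the strict extension of the functor constant at the singleton.

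\begin{lemma}\label{lem:depth}
Every value of $w_1$ is a singleton. The set $w_2(H^M\nu)$ has exactly two elements if and only if $H$ factors through $j$.
\end{lemma}

\begin{proof}
The first claim follows by induction. We have $w_2(H^M\nu)=2\times\lim w_2H$, which has two elements if $H$ factors through $j$.

By Proposition \ref{prop:free}(2), the two coprojections $X_1\to X_2$ induce natural transformations $p_0,p_1\colon w_1\To w_2$. At a compound term, $p_e$ lands in the summand $e$. If $H$ does not factor through $j$, then some $Hy$ is compound, by Proposition \ref{prop:free}(3). So $p_0H$ and $p_1H$ are distinct elements of $\lim w_2H$, and $w_2(H^M\nu)$ has at least four elements.
\end{proof}

\begin{proposition}\label{prop:image}
The functors $\iota_C$ and $\kappa_C$ have the same essential image.
\end{proposition}

\begin{proof}
Let $s\in SC$. By (i), $w_i(\iota s)$ is the value of the structure functor $SX\to X$ of $X_i$ at an object of $SX$ which does not depend on $i$. Our identification of algebras preserves coproducts of structures on $X$. So Lemma \ref{lem:sums} gives $w_2(\iota s)\cong w_1(\iota s)+w_1(\iota s)$, a set with two elements. Hence $\iota s$ is not a variable, and by Lemma \ref{lem:depth} it is a value of $\kappa$.

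Conversely, let $t\in\bT C$. Let $Y\subseteq MC$ be the full subcategory of objects isomorphic either to a variable or to $\Phi\sigma$ for some $\sigma\in S(MC)$. It inherits a colax $S$-algebra structure for which the inclusion is a pseudomorphism. The inclusion is then a pseudomorphism of $T$-algebras, so $Y$ is closed under $(-)^M$, and $Y=MC$. The functor $w_2$ shows that $\kappa t$ is not isomorphic to a variable. Therefore, using (i),
\[ \kappa t\cong\Phi\sigma\cong\ev(\iota_{MC}\sigma)\qquad\text{for some }\sigma\in S(MC). \]
By the first paragraph, applied to the category $MC$, we have $\iota_{MC}\sigma=\kappa(c,H,\nu)$ for some $H\colon Jc\to MC$. Thus $\kappa t\cong H^M\nu$, and Lemma \ref{lem:depth} forces $H=jh$ for some $h\colon Jc\to C$. Putting $m=\kappa(c,h,\nu)$, we have $m\cong\kappa t$ and $Mj(m)=\iota_{MC}\sigma$.

Both ends of the arrow $Mj(\eps_m)$ lie in the essential image of $\iota_{MC}$, the domain by pseudonaturality of $\iota$. This arrow is inverted by $r_{MC}$, by Lemma \ref{lem:coreflection}, and so it is invertible. Since $\ev\circ Mj=\id$, the arrow $\eps_m\colon\iota rm\to m$ is invertible too.
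\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
The pseudonatural transformations $\iota\colon S\To M$ and $\kappa\colon\bT\To M$ have fully faithful components with the same essential images. Hence $S\simeq\bT$. Moreover, the weak equivalences of $MD$ are exactly the arrows inverted by $r_D$. By Lemma \ref{lem:coreflection} each $\eps_m$ is therefore stable, and its domain is isomorphic to a value of $\kappa$.
\end{proof}

Theorems \ref{thm:pseudomonad}, \ref{thm:algebras} and \ref{thm:necessity} together prove the theorem of the introduction.

\section{Ultracategories, limits and prime categories}\label{sec:applications}

\subsection{Discrete roots}

\begin{theorem}\label{thm:discrete}
Suppose that each $Jb$ is a set. Let $\mathcal A$ be the class of sets in bijection with some $Jb$ for which $Tb\neq\emptyset$. Then some pseudomonad unrelativises $T$ if and only if $\mathcal A$ contains a singleton, and contains $\coprod_{y\in Y}Z_y$ whenever it contains $Y$ and each $Z_y$. If $J$ is 2-fully faithful, then $\tT\cong\bT$.
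\end{theorem}

\begin{proof}
Suppose that $H\colon Jc\to\widehat{Tb}$ has values $Hy=\coprod_{i\in I_y}Tb(-,\nu_{y,i})$. As $Jc$ is discrete, the Yoneda lemma gives
\begin{equation}\label{eq:fam}
H^\sharp(\nu')\cong\coprod_{s\in\prod_yI_y}Tb(-,k_s^*\nu'),\qquad\text{where } k_s(y)=\nu_{y,s(y)}.
\end{equation}
Since $g_h(a)=\coprod_{x,\;hx\to a}Tb(-,\eta x)$, every value of $N_h$ is a coproduct of representables. Taking $H=g_hh'$ in \eqref{eq:fam} identifies the arrows of $\bT C$ with the triples of Remark \ref{rem:comparison}, which proves the last claim.

To a term $m$ of depth zero or two we attach a set $Z$, a functor $h_Z\colon Z\to C$, and an object $m(l)\in Tb$ for each $l\colon Z\to Tb$. For $m=ja$, we let $Z$ be a singleton, $h_Z=a$, and $m(l)$ the value of $l$. For $m=\kappa_2(c,H,\nu')$ with $Hy=(d_y,h_y,\nu_y)$, we let
\[ Z=\coprod_yJd_y,\qquad h_Z=[h_y]_y,\qquad m(l)=\big(y\mapsto(l|_{Jd_y})^*\nu_y\big)^*\nu'. \]
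In both cases $k^*m(l)=m(k^*l)$. If $g\colon C\to\widehat{Tb}$ has values $g(a)=\coprod_{i\in I_a}Tb(-,\nu_{a,i})$, then \eqref{eq:fam} gives
\[ g^\dagger(m)\cong\coprod_{s\in\prod_zI_{h_Zz}}Tb(-,m(l_s)),\qquad\text{where } l_s(z)=\nu_{h_Zz,s(z)}. \]
By Proposition \ref{prop:hom}, an arrow $\eps\colon\kappa(\ell,h,\nu)\to m$ is thus a triple
\[ (f\colon Z\to J\ell,\quad \alpha\colon hf\To h_Z,\quad \phi\colon\nu\to m(\eta f)). \]
On the indices in \eqref{eq:fam}, $\Delta$ acts as a diagonal and $\Gamma$ as a projection. So when $\alpha$ is an identity, \eqref{eq:chi0} and \eqref{eq:chi1} show that $g^\dagger\eps$ maps the summand $s\in\prod_{x\in J\ell}I_{hx}$ to the summand $s\circ f$, by the arrow $k_s^*\phi$.

Suppose that $\mathcal A$ has the closure properties. Choose a bijection $f\colon Z\to J\ell$, and let $\eps=(f,\id,\id)\colon\kappa(\ell,h_Zf^{-1},m(\eta f))\to m$. Then $g^\dagger\eps$ is invertible for every $g$ as above. This includes every $g=N_{h'}g'$ with $g'\colon C\to MD$ and $h'\colon Jb\to D$. Hence $\eps$ is a contraction.

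Conversely, suppose that $T$ admits contractions. Let $Z$ be a singleton or a sum as in the statement. By definition of $\mathcal A$, it is attached to a term $m\in MZ$ with $h_Z=\id$. A contraction $\eps=(f,\alpha,\phi)\colon\kappa(\ell,h,\nu)\to m$ has $hf=\id$ and $\alpha=\id$, so $f$ is injective. Let $D$ be a parallel pair $a'\rightrightarrows a$. Let $g'\colon Z\to MD$ be constant at $ja$, and let $h'\colon J\ell\to D$ be constant at $a'$. Then $g=N_{h'}g'$ is constant at a coproduct of representables indexed by $I=J\ell\times2$. Since $g^\dagger\eps$ is invertible, restriction along $f$ is a bijection $I^{J\ell}\to I^Z$. If $f$ missed a point, then $I$ would have at least two elements and restriction would not be injective. So $Z\cong J\ell$, and $\nu\in T\ell$ shows that $Z\in\mathcal A$.
\end{proof}

If $\B$ is locally discrete and (H1)--(H3) hold, then $Jb\cong\B(1,b)$ is a set, and (H1) and (H2) provide the two closure properties. So the theorem of \cite{TW25} holds in this case.

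\begin{corollary}
Every pseudomonad whose colax algebras are the weak ultracategories, in the sense of Definition \ref{def:unrel}, is pseudonaturally equivalent to the weak ultracompletion $\widetilde\beta$ of \cite{TW25}. If ultraproducts are taken only over sets of size less than an infinite cardinal $\lambda$, then such a pseudomonad exists if and only if $\lambda$ is regular.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:necessity} and \ref{thm:discrete}. In the second case, $\mathcal A$ consists of the non-empty sets of size less than $\lambda$.
\end{proof}

\subsection{Limits}
The inclusions of $\Cat$ and $\Pos$ into $\CAT$ satisfy (H1)--(H3), the oplax colimits being Grothendieck constructions.

\begin{proposition}\label{prop:limits}
Let $J$ be the inclusion $\Cat\hookrightarrow\CAT$, and let $Tb=1$ for all $b$. Then $T$ admits contractions, and $\bT C$ is equivalent to the category of small limits of representables in $\check C=[C,\SET]\op$. No pseudomonad with underlying 2-functor $\tT$ unrelativises $T$.
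\end{proposition}

\begin{proof}
Give $\check C$ the limit structure, and let $|-|\colon MC\to\check C$ be the strict extension of the Yoneda embedding. Here $\widehat{Tb}$ is $\SET$ with the limit structure. For $t=(b,h,\bullet)$, the functor $\check C(|\kappa t|,-)$ preserves limits and restricts to $g_h$ on $C$. By parts (2) and (4) of Proposition \ref{prop:free}, we get $N_h\cong\check C(|\kappa t|,|-|)$, with $e_\bullet$ corresponding to the identity. By Proposition \ref{prop:hom}, $|-|$ is therefore bijective on arrows out of $\kappa t$. This identifies $\bT C$.

Small colimits of representables in $[C,\SET]$ are closed under small colimits, cf.\ \cite[\S 5.7]{Kel82}. Indeed, coproducts are clear. A coequaliser identifies a small family of pairs of elements, and each such identification can be made by adding a span to the diagram. So for every $m\in MC$ there is an arrow $\eps\colon\kappa t\to m$ with $|\eps|$ invertible. Given $g\colon C\to MD$, let $G\colon\check C\to\check D$ be the limit-preserving extension of $|g-|$. As above, $|g^\dagger-|\cong G|-|$. Hence $|g^\dagger\eps|$ is invertible, and $g^\dagger\eps$ is a weak equivalence. So $\eps$ is a contraction.

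In particular $\bT1\simeq\Set\op$. On the other hand, $(\tT1)\op$ is the category of small categories and functors modulo zigzags of natural transformations. There the group of order two receives exactly one arrow from the terminal object. It is not itself terminal, since its two endomorphisms are not conjugate. No such object exists in $\Set$. Thus $\tT1\not\simeq\bT1$, and Theorem \ref{thm:necessity} gives the last claim.
\end{proof}

\subsection{Prime categories}
The \emph{distance} between two objects of a category is the least number of arrows in a zigzag joining them. For $n\ge1$, let $b_n$ be the poset consisting of a fence
\[ z_0<z_1>z_2<\dots>z_{2n} \]
and an isolated point $*$.

\begin{theorem}\label{thm:fences}
Suppose that every finite poset is a value of $J$, and identify it with a chosen preimage. If some pseudomonad unrelativises $T$, then the distance between $\eta z_0$ and $\eta z_{2n}$ in $Tb_n$ is bounded independently of $n$.
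\end{theorem}

\begin{proof}
Let $V$ be the poset $0<2>1$, let $C=V+\{*\}$, and let $d=\{p,q\}$ be discrete. For $y\in V$, define $f_y\colon d\to C$ by $f_y(p)=y$ and $f_y(q)=*$. This gives a functor $H\colon V\to\bT C$ with $Hy=(d,f_y,\eta q)$. We consider the term
\[ m=\kappa_2(V,H,\eta 2). \]
By Theorem \ref{thm:necessity}, it has a contraction $\eps\colon\kappa(\ell,h,\nu)\to m$.

\emph{Step 1: a zigzag in $T\ell$.} By Proposition \ref{prop:hom}, $\eps$ is a class $[k,\theta,\phi]$, in which each $\theta_y$ is a class $[l_y,\sigma_y,\phi_y]$ with $l_y\colon d\to T\ell$. The connected component of $l_y$ in $[d,T\ell]$ depends only on $\theta_y$. By naturality of $\theta$, this component is the same for $y=0,1,2$. For $y=0,1$, the element $(\sigma_y)_p\in g_h(y)(l_yp)$ provides an object $x_y\in J\ell$ with an arrow $l_yp\to\eta x_y$ and with $hx_y\le y$, that is, $hx_y=y$. Hence $\eta x_0$ and $\eta x_1$ are at some finite distance $\delta$ in $T\ell$.

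\emph{Step 2: arrows into $m$.} Define a monotone map $h_n\colon b_n\to C$ by $z_0\mapsto0$, $z_{2n}\mapsto1$, $*\mapsto*$, and $z_i\mapsto2$ for $0<i<2n$. Put $t_n=(b_n,h_n,\eta*)$. Let $l^i\colon d\to Tb_n$ send $p$ to $\eta z_i$ and $q$ to $\eta*$. Whenever $h_nz_i\le y$, this inequality and $h_n(*)=*$ determine an element
\[ [l^i,\sigma^i,\id]\in N_{h_n}(\kappa Hy)(\eta*). \]
For $y=2$, the elements belonging to consecutive indices $i$ are identified along the arrows of the fence, so they are all equal. The choices $i=0$ for $y=0$, $i=2n$ for $y=1$, and any $i$ for $y=2$ therefore form a natural family over the functor $V\to Tb_n$ constant at $\eta*$. This gives an element of $N_{h_n}(m)(\eta*)$, that is, an arrow $\kappa t_n\to m$.

\emph{Step 3: the bound.} This arrow factors through $\eps$, so there is an arrow $t_n\to(\ell,h,\nu)$. It provides a functor $k'\colon J\ell\to Tb_n$ such that each set $g_{h_n}(hx)(k'x)$ is non-empty. Only $z_0$ is sent below $0$ by $h_n$, and only $z_{2n}$ is sent below $1$. So there are arrows $k'x_0\to\eta z_0$ and $k'x_1\to\eta z_{2n}$. The functor $k'^*$ carries the zigzag of Step 1 to one joining $k'x_0$ and $k'x_1$. Hence the distance between $\eta z_0$ and $\eta z_{2n}$ is at most $\delta+2$.
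\end{proof}

A \emph{prime category} \cite[Definition 6.3]{TW25} is a colax algebra for the relative 2-monad over $\Pos\hookrightarrow\CAT$ which sends a poset to the poset of prime filters of its lattice of upper sets.

\begin{corollary}\label{cor:prime}
Prime categories are not the colax algebras of any pseudomonad on $\CAT$, in the sense of Definition \ref{def:unrel}. Nor can the trivial relative 2-monad $T=J$ over $\Pos$ or $\Cat$ be unrelativised.
\end{corollary}

\begin{proof}
In a finite poset, every prime filter of upper sets consists of the upper sets containing a unique point. So in all three cases $\eta\colon b_n\to Tb_n$ is an isomorphism, and the distance in Theorem \ref{thm:fences} is $2n$.
\end{proof}

\begin{remark}\label{rem:gap}
Proposition \ref{prop:limits} and Corollary \ref{cor:prime} contradict the main theorem of \cite{TW25}, and the latter also contradicts \cite[Corollary 6.6]{TW25}. The gap is in the construction of the multiplication in \cite[\S 4.2]{TW25}. There a functor $Jb\to\tT C$ is projected to a diagram $(Jb)\op\to\B$, whose oplax colimit is then taken. But an arrow of $\tT C$ determines a 1-cell of $\B$ only up to a zigzag of 2-cells, so this diagram is not defined in general. The difficulty disappears when $\B$ is locally discrete. For prime categories, Corollary \ref{cor:prime} shows that no other construction can avoid it.
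\end{remark}

\end{document}
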